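\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\dist}{\mathrm{d}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\kernel}{Ker}

\title[On a $q$-Analogue of Deza's Theorem]
{On a $q$-Analogue of Deza's Theorem and Large Equidistant Subspace Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A set of $k$-dimensional subspaces of a vector space over $\F_q$ is
  an equidistant subspace code if any two of its members meet in the
  same dimension $t$, and a sunflower if any two meet in the same
  subspace. The known general constructions of equidistant codes other
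  than sunflowers have about $q^k$ members, whereas the sunflower bound
  allows about $q^{2k}$. For $q=2$ and all $1\leq t<k$ we determine
  the largest possible size up to a factor of $16$: it is
  $\max\{4^{k-t},2^k\}$. The new codes are obtained by repairing and
  then augmenting a lifted Gabidulin code. The upper bound comes from
  a $q$-analogue of Deza's theorem on equidistant codes, valid for
  every $q$. It follows that a conjecture attributed to Deza is true
  for every $q$ if $2t\geq k+3$, and false for $q=2$ whenever $2t<k$.
  We also determine, over every finite field, the largest dimension of
  a space of $m\times n$ matrices of constant rank $r$ for $n\geq 2r+3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Any two lines of a projective plane of order $s$ have exactly one point
in common. The plane has $s^2+s+1$ lines, each with $s+1$ points, and
no point lies on all of them. There is also a trivial way to obtain
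sets with a constant intersection size, namely to attach pairwise
disjoint petals to a common kernel. Such a family is called a
\emph{sunflower}, and it can be arbitrarily large.

Deza \cite{deza74} proved that a family of $(s+1)$-sets with constant
intersection size is a sunflower as soon as it has more than $s^2+s+1$
members. Behind this lies his theorem on equidistant codes
\cite{deza73}: if more than $r^2+r+2$ binary words are at mutual
Hamming distance $2r$, then there is a word at distance $r$ from all
of them. The threshold depends on the distance only, and projective
planes show that it cannot be lowered in general.

Our subject is the corresponding problem for vector spaces.

\begin{definition}
  \label{dfn:main}
  A set $\code$ of $k$-dimensional subspaces of a finite-dimensional
  vector space $V$ over $\F_q$ is a \emph{$t$-intersecting} (or
  \emph{equidistant}) \emph{code} if $\dim(E\cap F)=t$ for all distinct
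  $E,F\in\code$. It is a \emph{sunflower} if all these intersections
  coincide. For $1\leq t<k$ we write $f_q(k,t)$ for the largest size of
  a $t$-intersecting code that is not a sunflower, with no restriction
  on $\dim V$.
\end{definition}

Put $[n]=(q^n-1)/(q-1)$. Viewing subspaces as sets of points and
applying the results of \cite{deza73,deza-frankl81}, Etzion and Raviv
\cite{etzion-raviv15} obtained the \emph{sunflower bound}
\begin{equation}
  \label{eq:sunflower}
  f_q(k,t)\leq s^2+s+1,\qquad s=[k]-[t].
\end{equation}
They also constructed $1$-intersecting codes of size $[k+1]$ from the
Pl\"ucker embedding, and they recorded the conjecture, attributed to
Deza, that
\begin{equation}
  \label{eq:conjecture}
  f_q(k,t)\leq[k+1].
\end{equation}
For fixed $q$ the right-hand sides of \eqref{eq:sunflower} and
\eqref{eq:conjecture} have orders $q^{2k}$ and $q^k$.

The conjecture is known to have small exceptions. A computer search in
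\cite{etzion-raviv15} gave $f_2(3,1)\geq 16$, and Bartoli and Pavese
\cite{bartoli-pavese16} went on to classify the largest
$1$-intersecting sets of planes in $\PG(5,\F_2)$. Lifting the binary
matrix spaces of Boston \cite{boston10} gives $f_2(k,1)\geq[k+1]+1$
for $k=3,4,5$. We know of no earlier exceptions for other parameters.
In the other direction there are classification results for $k-t=2$
\cite{bem99,eisfeld02} and structural results on optimal codes in a
given ambient space \cite{gorla-ravagnani16}. For $t=1$ the bound
\eqref{eq:sunflower} has been improved in \cite{brsv21}, and by a
factor of order $q^{1/6}$ for large $q$ by Blokhuis, De Boeck and
D'haeseleer \cite{bdd22}. These improvements leave its order in $k$
unchanged.

Our construction loosely resembles the expurgation-augmentation method of Honold and
Kiermaier \cite{honold-kiermaier15}, which was designed for a different
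problem, the $q$-analogue of the Fano plane. They single out a space of
constant rank inside a Gabidulin code and use all its images under a
Singer group at once. They then trade the corresponding codewords for
new subspaces through the points of a special subspace $S$, control the
collisions between these, and finally add subspaces that meet $S$ in
higher dimension. For $q=2$ the Singer images fill almost the whole
Gabidulin code, so that this code is almost equidistant. We use
collisions at a point of $S$, together with one extra dimension, to
supply the missing intersections, and then augment the result.

In this way we obtain $f_2(k,t)\geq 4^{k-t}+2^{k-t}$
(Theorem~\ref{thm:construction} in Section~\ref{sec:repair}). For $t=1$
this is more than a quarter of the sunflower bound. We then prove, for
every $q$, an analogue of Deza's theorem with threshold $16q^{2(k-t)}$
(Theorem~\ref{thm:deza} in Section~\ref{sec:deza}). Together the two
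results determine $f_2(k,t)$ up to a factor of $16$ for all $k$ and
$t$. They also establish \eqref{eq:conjecture} for every $q$ when
$2t\geq k+3$, and refute it for $q=2$ when $2t<k$
(Theorem~\ref{thm:main} in Section~\ref{sec:consequences}). An
application to matrix spaces of constant rank is given in
Theorem~\ref{thm:rank}. The case $q\geq 3$, $2t<k$ is not settled here.
Sections~\ref{sec:metric} and~\ref{sec:lmrd} provide the necessary
background on the subspace distance and on Gabidulin codes.

Throughout, $r=k-t$. Dimensions are vector space dimensions, a
\emph{point} is a $1$-dimensional subspace, and subspaces are
\emph{disjoint} if they have no point in common. A \emph{partial
$r$-spread} is a set of pairwise disjoint $r$-dimensional subspaces,
and $\mu_q(v,r)$ is the largest size of such a set in $\F_q^v$.

\section{Metric Preliminaries}\label{sec:metric}

The \emph{subspace distance}
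$\dist(X,Y)=\dim X+\dim Y-2\dim(X\cap Y)$ is a metric on the set of all
subspaces of $V$ \cite{koetter-kschischang08}. Distinct members of a
$t$-intersecting code are at distance $2r$.

Fix a subspace $X$ with dual space $X^*$. To any subspace $E$ we attach
\[
  A_E=\{\xi\in X^*;\ \xi\text{ vanishes on }E\cap X\},\qquad
  B_E=(E+X)/X.
\]
Their dimensions $a_E$, $b_E$ satisfy
\begin{equation}
  \label{eq:ab}
  a_E+b_E=\dist(E,X),\qquad a_E-b_E=\dim X-\dim E.
\end{equation}

\begin{lemma}
  \label{lma:geodesic}
  We have $\dist(E,F)=\dist(E,X)+\dist(X,F)$ if and only if
  $A_E\cap A_F=\{0\}$ and $B_E\cap B_F=\{0\}$.
\end{lemma}
\begin{proof}
  If $0\neq\xi\in A_E\cap A_F$, put $X'=\kernel\xi$. If $B_E\cap B_F$
  contains a point, write it as $X'/X$. In either case $X'$ is closer
  than $X$ to both $E$ and $F$, so that
  $\dist(E,F)<\dist(E,X)+\dist(X,F)$.

  Conversely, $B_E\cap B_F=\{0\}$ implies $E\cap F\subseteq X$, and
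  then $A_E\cap A_F=\{0\}$ gives $\dim(E\cap F)=\dim X-a_E-a_F$. By
  \eqref{eq:ab} we obtain $\dist(E,F)=a_E+b_E+a_F+b_F$.
\end{proof}

The conclusion of Deza's theorem suggests the following notion.

\begin{definition}
  \label{dfn:centre}
  A \emph{centre} of an equidistant code with distance $2r$ is a
  subspace at distance $r$ from every codeword.
\end{definition}

A sunflower has its kernel as a centre. Codes with a centre need not be
sunflowers, but their size is easy to control.

\begin{lemma}
  \label{lma:centred}
  If a $t$-intersecting code $\code$ has a centre $X$, then one of the
  following holds:
  \begin{enumerate}[(i)]
  \item $\code$ is a sunflower with kernel $X$.
  \item $X$ has dimension $k+r$ and contains all codewords. In this
    case $\#\code\leq\mu_q(k+r,r)\leq[k+1]$.
  \item $\#\code<q^k$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By \eqref{eq:ab} the numbers $a=a_E$ and $b=b_E$ do not depend on
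  $E\in\code$, and $a+b=r$, $\dim X=k+a-b$. If $a=0$, then $X$ has
  dimension $t$ and lies in every codeword, which is (i).

  If $a\geq 1$, the spaces $A_E$ form a partial $a$-spread in $X^*$ by
  Lemma~\ref{lma:geodesic}. For $b=0$ this gives (ii), since
  $[k+r]\leq[k+1][r]$. For $b\geq 1$ it gives
  $\#\code\leq(q^{k+a-1}-1)/(q^a-1)<2q^{k-1}\leq q^k$.
\end{proof}

\begin{remark}
  \label{rmk:dual}
  Case (ii) yields the well-known lower bound
  \begin{equation}
    \label{eq:dual}
    f_q(k,t)\geq\mu_q(k+r,r)\geq q^k+1.
  \end{equation}
  Indeed, let $Z\subset\F_{q^k}$ have dimension $r$. The graphs of the
  $q^k$ maps $Z\to\F_{q^k}$, $x\mapsto ax$, and one $r$-dimensional
  subspace of $\{0\}\times\F_{q^k}$ form a partial $r$-spread. The
  annihilators of the members of any partial $r$-spread in $\F_q^{k+r}$
  form a $t$-intersecting code. A sunflower in dimension $k+r$ has at
  most $\mu_q(2r,r)\leq q^r+1<q^k+1$ members, and \eqref{eq:dual}
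  follows.
\end{remark}

To find a centre, it suffices to find one for a large subcode.

\begin{lemma}
  \label{lma:subcode}
  If more than $2[2r]$ members of a $t$-intersecting code $\code$ are
  at distance $r$ from $X$, then $X$ is a centre of $\code$.
\end{lemma}
\begin{proof}
  Let $\mathcal{D}$ be the set of these members, put $a=a_E$, $b=b_E$
  for $E\in\mathcal{D}$, and suppose $F\in\code\setminus\mathcal{D}$.
  The triangle inequality gives $r<\dist(F,X)\leq 3r$. By \eqref{eq:ab}
  we have $a_F=a+j$ and $b_F=b+j$ with $0<j\leq r$. Hence $A_F$ and
  $B_F$ have at most $[2r]$ points each.

  For $E\in\mathcal{D}$ we have $\dist(E,F)=2r<\dist(E,X)+\dist(X,F)$.
  By Lemma~\ref{lma:geodesic}, either $A_E$ contains a point of $A_F$
  or $B_E$ contains a point of $B_F$. By the same lemma, no point
  serves two members of $\mathcal{D}$. Thus
  $\#\mathcal{D}\leq 2[2r]$, a contradiction.
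\end{proof}

\section{Expurgated Gabidulin Codes}\label{sec:lmrd}

Let $Z$ and $S$ be vector spaces over $\F_q$. The \emph{lifting
construction} \cite{silva-kschischang-koetter08} assigns to a linear
map $f\colon Z\to S$ its graph $\Gamma_f=\{(x,f(x));x\in Z\}$, which is
disjoint from the \emph{special subspace} $\{0\}\times S$. We identify
the latter with $S$. Since $\Gamma_f\cap\Gamma_g\cong\kernel(f-g)$, a
linear space of maps whose nonzero members all have rank $r$ (a space
of \emph{constant rank} $r$) lifts to an equidistant code with distance
$2r$.

Take $Z=S=K$, where $K=\F_{q^n}$ and $n\geq 2$. The \emph{Gabidulin
code} \cite{delsarte78,gabidulin85} that concerns us is
\[
  \mathcal{G}=\{ax^q+bx;\ a,b\in K\}.
\]
Its nonzero members have kernels of dimension at most $1$, so that the
$q^{2n}$ lifted codewords mutually meet in at most a point. It contains
the space $\mathcal{R}=\{ux^q-u^qx;\ u\in K\}$ of constant rank $n-1$,
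and it is invariant under the Singer group of maps $f\mapsto\lambda f$,
$\lambda\in K^\times$. For $n=4$ the following observation is contained
in \cite[Sect.~5]{honold-kiermaier15}.

\begin{lemma}
  \label{lma:singer}
  The sets $\lambda\mathcal{R}\setminus\{0\}$,
  $\lambda\in K^\times/\F_q^\times$, partition the set of members of
  $\mathcal{G}$ with $1$-dimensional kernel. For $q=2$ these are all
  the maps $ax^2+bx$ with $ab\neq 0$, the kernel being $\{0,b/a\}$.
\end{lemma}
\begin{proof}
  A nonzero map $ax^q+bx$ has the root $u\neq 0$ if and only if it
  equals $\lambda(ux^q-u^qx)$ with $\lambda=a/u\neq 0$. The root, and
  hence $\lambda$, is unique up to a factor in $\F_q^\times$. The last
  assertion is immediate.
\end{proof}

For $q=2$, therefore, two lifted codewords meet in a point unless they
differ by a monomial $ax^2$ or $bx$. Although such pairs are rare,
expurgation cannot remove them cheaply. A $1$-intersecting subcode
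contains at most one codeword for each value of $a$, and so is no
larger than a single copy of $\mathcal{R}$. To use all Singer images
simultaneously we have to alter the codewords.

\section{First Repairing and Then Augmenting}\label{sec:repair}

In this section $q=2$ and $K=\F_{2^r}$. The two kinds of monomials are
repaired in different ways.

First we join every codeword to the point $P=\F_2(0,1)$ of $S$. In the
language of \cite{honold-kiermaier15}, two of the resulting subspaces
\emph{collide} if they share a line through $P$, that is, if they share
a point after projection from $P$. Codewords differing by $bx$ now
collide in exactly one line, as desired, because $bx\in\F_2$ has
exactly one nonzero solution. To exclude unwanted collisions we impose
in addition the equation $ax=b$ for the root in Lemma~\ref{lma:singer},
made homogeneous by a new variable $e\in\F_2$. This also provides a
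root for the monomials $ax^2$. We arrive at the $\F_2$-linear maps
\begin{align*}
  f_{a,b}\colon\F_2\times K&\to K\times K/\F_2,\\
  (e,x)&\mapsto(ax+eb,\ ax^2+bx+\F_2).
\end{align*}

\begin{lemma}
  \label{lma:repair}
  The maps $f_{a,b}$ with $a,b\in K$ form a binary space of dimension
  $2r$ and constant rank $r$.
\end{lemma}
\begin{proof}
  Since $(a,b)\mapsto f_{a,b}$ is additive, it suffices to show that
  $f_{a,b}$ has exactly one nonzero root for $(a,b)\neq(0,0)$.

  If $a\neq 0$, the only nonzero solution of $ax+eb=0$ is
  $(e,x)=(1,b/a)$, and it satisfies $ax^2+bx=0$. If $a=0$, the
  conditions are $eb=0$ and $bx\in\F_2$. Their only nonzero solution is
  $(e,x)=(0,1/b)$.
\end{proof}

The graphs $E_{a,b}$ of these maps lie in the $3r$-dimensional space
\[
  V=\F_2\times K\times K\times K/\F_2,
\]
whose special subspace is now formed by the last two factors. We
augment the lifted code by the subspaces
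\[
  N_c=\{(e,\ ec,\ y,\ cy+\F_2);\ e\in\F_2,\ y\in K\},\qquad c\in K.
\]
Each $N_c$ has dimension $r+1$ and meets the special subspace in
dimension~$r$.

\begin{theorem}
  \label{thm:construction}
  For every $r\geq 1$ the subspaces $E_{a,b}$ and $N_c$ form a
  $1$-intersecting code of $4^r+2^r$ subspaces of dimension $r+1$ in
  $\F_2^{3r}$, which is not a sunflower. Consequently
  \[
    f_2(k,t)\geq 4^{k-t}+2^{k-t}\quad\text{for all }1\leq t<k.
  \]
\end{theorem}
\begin{proof}
  Two distinct graphs meet in a point by Lemma~\ref{lma:repair}. For
  $c\neq c'$ the vectors of $N_c\cap N_{c'}$ are given by $e=0$ and
  $(c+c')y\in\F_2$, and hence form a point.

  A vector $(e,x,ax+eb,ax^2+bx+\F_2)$ of $E_{a,b}$ can lie in $N_c$
  only if $x=ec$. This leaves the zero vector and the vector with
  $(e,x)=(1,c)$. The latter does lie in $N_c$, since $y=ac+b$ satisfies
  $cy=ac^2+bc$.

  The code is not a sunflower, because $E_{0,0}\cap E_{1,0}$ is spanned
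  by $(1,0,0,0)$ and $E_{0,0}\cap E_{0,1}$ by $(0,1,0,0)$. For general
  $t$ replace every codeword $E$ by $E\times\F_2^{t-1}$.
\end{proof}

For $t=1$ the theorem and \eqref{eq:sunflower} give
\[
  4^{k-1}+2^{k-1}\leq f_2(k,1)\leq 4^k-3\cdot 2^k+3.
\]
For $k=4,5,6$ the codes have $72$, $272$ and $1056$ members, while
\eqref{eq:conjecture} predicts at most $31$, $63$ and
$127$.\footnote{For $k=3$ we get $20$ planes of $\PG(5,\F_2)$, a case
  already studied in \cite{bartoli-pavese16}.}

\begin{remark}
  \label{rmk:plane}
  As in Deza's theorem for sets, a finite plane accounts for the size
  of the code. The vectors with $e=1$ in the codewords are the vectors
  $(1,x,y,xy+\F_2)$ with $(x,y)\in K^2$. Under this correspondence
  $E_{a,b}$ and $N_c$ become the lines $y=ax+b$ and $x=c$ of the affine
  plane over $K$. Codewords belonging to parallel lines meet in the
  hyperplane $e=0$.
\end{remark}

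\section{A $q$-Analogue of Deza's Theorem}\label{sec:deza}

Now $q$ is arbitrary again, and $t=0$ is allowed. We show that a large
equidistant code has a centre. The centre will be read off from the
average of the characteristic functions of the codewords.

Real functions on $V$ and on $V\times V$ carry the standard inner
product, and $(w\otimes w)(x,y)=w(x)w(y)$. For a subspace $X$ let
$\phi_X$ be its characteristic function, scaled to norm $1$. Then
\begin{equation}
  \label{eq:gram}
  \langle\phi_X,\phi_Y\rangle
  =\frac{\#(X\cap Y)}{\sqrt{\#X\cdot\#Y}}=q^{-\dist(X,Y)/2}.
\end{equation}
Let $P_X$ be the operator that averages a function over the cosets of
$X$, and $Q_X$ the operator that sets it to zero outside $X$. These are
commuting orthogonal projections, and $P_XQ_X$ is the orthogonal
projection onto the multiples of $\phi_X$.

Fix a nontrivial additive character $\psi$ of $\F_q$, and put
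\[
  \widehat{w}(\xi)=(\#V)^{-1/2}\sum_{x\in V}w(x)\psi(\xi(x)),
  \qquad\xi\in V^*.
\]
If $\norm{w}=1$, then $w^2$ and $\lvert\widehat{w}\rvert^2$ are
probability distributions on $V$ and $V^*$. Choosing $x$ and $\xi$
independently according to them, we have
\begin{equation}
  \label{eq:parseval}
  \Pr[x\in X]=\norm{Q_Xw}^2,\qquad
  \Pr[\xi\text{ vanishes on }X]=\norm{P_Xw}^2.
\end{equation}
The second formula is Parseval's identity, since $P_X$ fixes the
characters that are trivial on $X$ and annihilates the others. We call
\[
  \delta(w)=\Pr[\xi(x)\neq 0]
\]
the \emph{defect} of $w$. The functions $\phi_X$ have defect $0$.

\begin{lemma}
  \label{lma:defect}
  Let $\code$ be an equidistant code of size $M$ with distance $2r$.
  Put $u=\frac{1}{M}\sum_{E\in\code}\phi_E$ and $w=u/\norm{u}$. Then
  \[
    \norm{u}^2\geq q^{-r}\quad\text{and}\quad
    \delta(w)\leq\frac{q^{2r}}{M+q^{2r}}.
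  \]
\end{lemma}
\begin{proof}
  By \eqref{eq:gram} we have
  $\langle u,\phi_E\rangle=q^{-r}+(1-q^{-r})/M$ for every $E\in\code$.
  This number is therefore $\norm{u}^2$, and
  $\langle w,\phi_E\rangle=\norm{u}$. The function
  $W=\frac{1}{M}\sum_{E\in\code}\phi_E\otimes\phi_E$ thus satisfies
  \[
    \langle W,w\otimes w\rangle=\norm{u}^2\geq q^{-r},\qquad
    \norm{W}^2\leq q^{-2r}+\frac{1}{M}.
  \]
  Let $\Pi$ be the orthogonal projection that averages a function on
  $V\times V$ over the group of maps $(x,y)\mapsto(x,y+\lambda x)$,
  $\lambda\in\F_q$. Since the codewords are subspaces, $\Pi W=W$. The
  Cauchy--Schwarz inequality gives
  \[
    \norm{\Pi(w\otimes w)}^2
    \geq\frac{\langle W,w\otimes w\rangle^2}{\norm{W}^2}
    \geq\frac{M}{M+q^{2r}}.
  \]
  The value of $\Pi(w\otimes w)$ at $(x,y)$ is
  $w(x)\cdot(P_{\F_qx}w)(y)$. By \eqref{eq:parseval} the left-hand side
  is therefore $\sum_xw(x)^2\norm{P_{\F_qx}w}^2=1-\delta(w)$.
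\end{proof}

Next we show that a function of small defect is close to some
$\phi_X$.\footnote{The way the uncertainty relation is used below is
  modelled on the analysis of stabilizer testing by Gross, Nezami and
  Walter \cite{gnw21}.}

\begin{lemma}
  \label{lma:stability}
  Let $\norm{w}=1$ and $\gamma=1-q^{-1/2}$. There is a subspace $X$
  with
  \[
    \langle w,\phi_X\rangle^2\geq 1-\frac{2\delta(w)}{\gamma}.
  \]
\end{lemma}
\begin{proof}
  For $x\in V$ and $\xi\in V^*$ put
  \[
    g(x)=1-\norm{P_{\F_qx}w}^2,\qquad
    h(\xi)=1-\norm{Q_{\kernel\xi}w}^2.
  \]
  Both functions are non-negative, and by \eqref{eq:parseval} both have
  expectation $\delta(w)$.

  Suppose $\xi(x)\neq 0$. Then every coset of $\F_qx$ contains exactly
  one vector of $\kernel\xi$. On the functions supported by such a
  coset, $P_{\F_qx}$ and $Q_{\kernel\xi}$ act as the projections onto
  two unit vectors with inner product $q^{-1/2}$. The largest
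  eigenvalue of their sum is thus $1+q^{-1/2}$, and we conclude that
  \begin{equation}
    \label{eq:uncertainty}
    g(x)+h(\xi)\geq\gamma\quad\text{whenever }\xi(x)\neq 0.
  \end{equation}

  For $s\in[0,\gamma]$ let $X_s$ be the span of all $x$ with $g(x)<s$.
  By \eqref{eq:uncertainty}, every $\xi$ with $h(\xi)\leq\gamma-s$
  vanishes on $X_s$. Hence \eqref{eq:parseval} gives
  \[
    \norm{w-Q_{X_s}w}^2+\norm{w-P_{X_s}w}^2
    \leq\Pr[g(x)\geq s]+\Pr[h(\xi)>\gamma-s].
  \]
  The integral of the right-hand side over $[0,\gamma]$ is at most
  $2\delta(w)$. For some $X=X_s$ the left-hand side is therefore at
  most $2\delta(w)/\gamma$. Finally, since $P_X$ and $Q_X$ commute,
  \begin{align*}
    1-\langle w,\phi_X\rangle^2&=\norm{w-Q_XP_Xw}^2\\
    &=\norm{w-Q_Xw}^2+\norm{Q_X(w-P_Xw)}^2
    \leq\frac{2\delta(w)}{\gamma}.\qedhere
  \end{align*}
\end{proof}

Because the subspace distance takes integer values, this approximate
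statement can be made exact.

\begin{theorem}
  \label{thm:deza}
  Let $q$ be a prime power and $1\leq r\leq k$. If $\code$ is a set of
  at least $16q^{2r}$ subspaces of dimension $k$ at mutual distance
  $2r$, then there is a subspace at distance $r$ from every member of
  $\code$.
\end{theorem}
\begin{proof}
  With the notation of Lemma~\ref{lma:defect} we have
  $\delta(w)\leq 1/17$. Since $q^{-1/2}<0.71$, we have $\gamma>0.29$,
  and Lemma~\ref{lma:stability} provides a subspace $X$ with
  \[
    \langle w,\phi_X\rangle^2\geq 1-\frac{2}{17\cdot 0.29}>0.594>0.77^2.
  \]
  As $w$ is non-negative, $\langle u,\phi_X\rangle>0.77q^{-r/2}$. By
  \eqref{eq:gram} this says
  \begin{equation}
    \label{eq:sum}
    \sum_{E\in\code}q^{(r-\dist(E,X))/2}>0.77M.
  \end{equation}
  A codeword with $\dist(E,X)>r$ contributes less than $0.71$ to the
  sum.

  Suppose that some codeword has distance less than $r$ from $X$. Then
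  all the others have distance greater than $r$, and the sum is at most
  $q^{r/2}+0.71M$. This contradicts \eqref{eq:sum}, because
  $0.06M\geq 0.96q^{2r}>q^{r/2}$.

  Hence all distances are at least $r$. If $M_0$ of them are equal to
  $r$, then \eqref{eq:sum} gives $M_0+0.71(M-M_0)>0.77M$, so that
  \[
    M_0>M/5>3q^{2r}>2[2r].
  \]
  By Lemma~\ref{lma:subcode}, $X$ is a centre of $\code$.
\end{proof}

\begin{remark}
  \label{rmk:sharp}
  For $q=2$ the constant $16$ cannot be replaced by $1$. If $r\geq 2$,
  the $1$-intersecting code of Theorem~\ref{thm:construction} has
  $4^r+2^r>[r+2]$ members and is not a sunflower. By
  Lemma~\ref{lma:centred} it has no centre.
\end{remark}

\section{Consequences}\label{sec:consequences}

We can now collect our results on the numbers $f_q(k,t)$.

\begin{theorem}
  \label{thm:main}
  Let $1\leq t<k$.
  \begin{enumerate}[(i)]
  \item For every $q$ we have
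    $f_q(k,t)\leq\max\bigl\{[k+1],\ 16q^{2(k-t)}-1\bigr\}$.
  \item For $q=2$ we have
    \[
      \max\{4^{k-t},2^k\}<f_2(k,t)<16\max\{4^{k-t},2^k\}.
    \]
  \item The inequality \eqref{eq:conjecture} holds for every $q$ if
    $2t\geq k+3$. It fails for $q=2$ if $2t<k$.
  \item If $q^{2t-k}\geq 16$, then $f_q(k,t)=\mu_q(2k-t,k-t)$. Moreover,
    every $t$-intersecting code with at least $q^k$ members is then a
    sunflower or lies in a space of dimension $2k-t$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Part (i) follows from Theorem~\ref{thm:deza} and
  Lemma~\ref{lma:centred}. Part (ii) follows from (i),
  Theorem~\ref{thm:construction} and \eqref{eq:dual}.

  (iii) If $2t\geq k+3$, then $2r\leq k-3$. Thus
  $16q^{2r}-1\leq 16q^{k-3}-1$, which equals $[k+1]$ for $q=2$ and is
  less than $q^k$ for $q\geq 3$. Now apply (i). If $2t<k$, then
  $2r\geq k+1$, and hence $f_2(k,t)>4^r\geq 2^{k+1}$.

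  (iv) The hypothesis means $q^k\geq 16q^{2r}$. A code with at least
  $q^k$ members therefore has a centre, and it falls under case (i) or
  (ii) of Lemma~\ref{lma:centred}. Together with \eqref{eq:dual} this
  proves both assertions.
\end{proof}

Our second application concerns spaces of $m\times n$ matrices of
constant rank $r$ over $\F_q$, where $r\leq m\leq n$. Such spaces of
dimension $n$ always exist: restrict the multiplications of $\F_{q^n}$
to an $r$-dimensional subspace and append $m-r$ zero rows. The
dimension is at most $m+n-r$ \cite{dgms10}, and Gow \cite{gow15} proved
that it is at most $n$ if $q\geq r+1$. Over $\F_2$ there are small
examples of dimension $n+1$ \cite{beasley99,boston10}. The next theorem
removes the condition on $q$ for $n\geq 2r+3$. It also provides an
infinite family of exceptions just below this range.

\begin{theorem}
  \label{thm:rank}
  Let $1\leq r\leq m\leq n$.
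  \begin{enumerate}[(i)]
  \item A subset of $\F_q^{m\times n}$ in which the difference of any
    two distinct members has rank $r$ has size at most
    $\max\{q^n,\ 16q^{2r}-1\}$.
  \item If $n\geq 2r+3$, then for every $q$ the largest dimension of a
    subspace of $\F_q^{m\times n}$ of constant rank $r$ is $n$.
  \item If $r<m\leq n=2r-1$, then $\F_2^{m\times n}$ has a subspace of
    constant rank $r$ and dimension $n+1$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (i) Let $\mathcal{A}$ be such a subset with
  $\#\mathcal{A}\geq 16q^{2r}$. The graphs of the maps
  $x\mapsto x\mat{A}$, $\mat{A}\in\mathcal{A}$, form an equidistant
  code with $k=m$, which has a centre $X$ by Theorem~\ref{thm:deza}. We
  go through the cases of Lemma~\ref{lma:centred}.

  In the first case all nonzero differences of members of $\mathcal{A}$
  have the same left kernel. For a row vector $x$ outside it the
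  vectors $x\mat{A}$ are distinct, so that $\#\mathcal{A}\leq q^n$.

  In the second case $X\cap S$ has dimension $r$, where
  $S=\{0\}\times\F_q^n$. It contains, and hence equals, the row space
  of every nonzero difference. For a column vector $y$ not orthogonal
  to this row space the vectors $\mat{A}y$ are distinct, so that
  $\#\mathcal{A}\leq q^m$. In the third case $\#\mathcal{A}<q^m$.

  (ii) This follows from (i), since $q^{n+1}\geq 16q^{2r}$.

  (iii) Lemma~\ref{lma:repair} gives such a space of
  $(r+1)\times(2r-1)$ matrices. Append $m-r-1$ zero rows.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have proved a $q$-analogue of Deza's theorem whose threshold depends
only on $q$ and the distance. A repaired and augmented Gabidulin code
shows that this threshold has the right order for $q=2$. As a result
the order of magnitude of $f_q(k,t)$ is now known for $q=2$ and all $k$
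and $t$, and for all $q$ when $2t\geq k$.

For $q=2$ the conjecture \eqref{eq:conjecture} is left undecided by our
results only when $2t-k\in\{0,1,2\}$. It would also be interesting to
know whether $f_2(k,1)/4^k$ converges, and if so, where in the interval
$[1/4,1]$ the limit lies.

The main remaining case is $q\geq 3$ and $2t<k$, where we only know
that $q^k<f_q(k,t)<16q^{2(k-t)}$. Our construction does not carry over,
because the Singer images of $\mathcal{R}$ contain only a fraction
$1/(q-1)$ of the binomials in $\mathcal{G}$. We do not know whether
\eqref{eq:conjecture} has any counterexample with $q\geq 3$.

\begin{thebibliography}{99}

\bibitem{bartoli-pavese16}
D.~Bartoli and F.~Pavese.
A note on equidistant subspace codes.
\emph{Discrete Appl. Math.} 198 (2016).

\bibitem{brsv21}
D.~Bartoli, A.-E. Riet, L.~Storme and P.~Vandendriessche.
Improvement to the sunflower bound for a class of equidistant constant
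dimension subspace codes.
\emph{J. Geom.} 112 (2021).

\bibitem{beasley99}
L.~B. Beasley.
Spaces of rank-2 matrices over GF(2).
\emph{Electron. J. Linear Algebra} 5 (1999).

\bibitem{bem99}
A.~Beutelspacher, J.~Eisfeld and J.~M\"uller.
On sets of planes in projective spaces intersecting mutually in one point.
\emph{Geom. Dedicata} 78 (1999).

\bibitem{bdd22}
A.~Blokhuis, M.~De Boeck and J.~D'haeseleer.
On the sunflower bound for $k$-spaces, pairwise intersecting in a point.
\emph{Des. Codes Cryptogr.} 90 (2022).

\bibitem{boston10}
N.~Boston.
Spaces of constant rank matrices over GF(2).
\emph{Electron. J. Linear Algebra} 20 (2010).

\bibitem{delsarte78}
P.~Delsarte.
Bilinear forms over a finite field, with applications to coding theory.
\emph{J. Combin. Theory Ser. A} 25 (1978).

\bibitem{deza73}
M.~Deza.
Une propri\'et\'e extr\'emale des plans projectifs finis dans une
classe de codes \'equidistants.
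\emph{Discrete Math.} 6 (1973).

\bibitem{deza74}
M.~Deza.
Solution d'un probl\`eme de Erd\H{o}s--Lov\'asz.
\emph{J. Combin. Theory Ser. B} 16 (1974).

\bibitem{deza-frankl81}
M.~Deza and P.~Frankl.
Every large set of equidistant $(0,+1,-1)$-vectors forms a sunflower.
\emph{Combinatorica} 1 (1981).

\bibitem{dgms10}
J.-G. Dumas, R.~Gow, G.~McGuire and J.~Sheekey.
Subspaces of matrices with special rank properties.
\emph{Linear Algebra Appl.} 433 (2010).

\bibitem{eisfeld02}
J.~Eisfeld.
On sets of $n$-dimensional subspaces of projective spaces intersecting
mutually in an $(n-2)$-dimensional subspace.
\emph{Discrete Math.} 255 (2002).

\bibitem{etzion-raviv15}
T.~Etzion and N.~Raviv.
Equidistant codes in the Grassmannian.
\emph{Discrete Appl. Math.} 186 (2015).

\bibitem{gabidulin85}
E.~M. Gabidulin.
Theory of codes with maximum rank distance.
\emph{Problems Inform. Transmission} 21 (1985).

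\bibitem{gorla-ravagnani16}
E.~Gorla and A.~Ravagnani.
Equidistant subspace codes.
\emph{Linear Algebra Appl.} 490 (2016).

\bibitem{gow15}
R.~Gow.
A dimension bound for constant rank subspaces of matrices over a finite
field. arXiv preprint, 2015.

\bibitem{gnw21}
D.~Gross, S.~Nezami and M.~Walter.
Schur--Weyl duality for the Clifford group with applications: property
testing, a robust Hudson theorem, and de Finetti representations.
\emph{Comm. Math. Phys.} 385 (2021).

\bibitem{honold-kiermaier15}
T.~Honold and M.~Kiermaier.
On putative $q$-analogues of the Fano plane and related combinatorial
structures. arXiv preprint, April 2015.

\bibitem{koetter-kschischang08}
R.~Koetter and F.~R. Kschischang.
Coding for errors and erasures in random network coding.
\emph{IEEE Trans. Inform. Theory} 54 (2008).

\bibitem{silva-kschischang-koetter08}
D.~Silva, F.~R. Kschischang and R.~Koetter.
A rank-metric approach to error control in random network coding.
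\emph{IEEE Trans. Inform. Theory} 54 (2008).

\end{thebibliography}

\end{document}
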